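\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}[1]{\overset{#1}{\text{---}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{Isospectrality and heat content for connected polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
For simply connected planar domains with Dirichlet boundary conditions, we show
that neither the spectrum nor the heat content determines the other, and that
together they do not determine the domain. The isospectral drums of Gordon, Webb
and Wolpert have different heat contents, and truncated versions of them have
different torsional rigidities. There are non-congruent simple $17$-gons with
the same spectrum and the same heat content. There are also polygonal domains
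with slits that have the same heat content and different spectra. The first two
results answer questions of Comer and McDonald and of van den Berg, Dryden and
Kappeler.
\end{abstract}

\noindent Mathematics Subject Classification (2020): 58J53; 35P05; 35K05.

\noindent\textbf{Keywords}: Isospectral, isoheat, torsional rigidity, polygons,
transplantation.

\section{Introduction}\label{sec1}

Let $\Omega$ be a bounded open set in $\R^2$ and let $-\Delta_\Omega$ be its
Dirichlet Laplacian, with eigenvalues $\lambda_1\le\lambda_2\le\dots$ and
orthonormal eigenfunctions $\phi_1,\phi_2,\dots$. The heat trace and the heat
content of $\Omega$ are
\begin{equation}\label{e1}
Z_\Omega(t)=\sum_{j=1}^\infty e^{-t\lambda_j},\qquad
Q_\Omega(t)=\langle e^{t\Delta_\Omega}1,1\rangle
=\sum_{j=1}^\infty e^{-t\lambda_j}\Big(\int_\Omega\phi_j\Big)^2,\qquad t>0.
\end{equation}
Two sets are isospectral exactly when their heat traces coincide. Following
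\cite{BDK}, we call them \emph{isoheat} when their heat contents coincide.
Isoheat sets have the same torsional rigidity
\begin{equation}\label{e2}
T(\Omega)=\int_0^\infty Q_\Omega(t)\,dt
=\max_{u\in H^1_0(\Omega)}\int_\Omega\big(2u-|\nabla u|^2\big).
\end{equation}
By a \emph{simple polygon} we mean the interior of a simple closed polygonal
curve.

Gilkey \cite{G} asked whether the spectrum determines the heat content. Van den
Berg, Dryden and Kappeler \cite{BDK} showed that it does not: Chapman's
isospectral sets \cite{C}, each a disjoint union of a rectangle and a triangle,
are not isoheat. Every planar pair in \cite{BDK} involves either a disconnected
set or a Neumann edge. Comer and McDonald \cite{CM} later distinguished
Chapman's sets by torsional rigidity, and asked whether connected isospectral
sets can be distinguished in this way. This was known for certain graphs
\cite{MM} and quantum graphs \cite{CKM}.

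In the other direction, the heat content determines a triangle among triangles
\cite{MeM}; see \cite{EGW} for an account of such results. It does not determine
the spectrum of a manifold \cite{G}, or of a disconnected planar set with mixed
boundary conditions \cite{BDK}. The authors of \cite{BDK} ask for a pair of
non-congruent planar polygons that are both isospectral and isoheat.

The connected isospectral domains of Gordon, Webb and Wolpert \cite{GWW} and of
Buser, Conway, Doyle and Semmler \cite{BCDS} come from an orbifold version of
Sunada's method \cite{S}. It is stated in \cite{CKM,CM}, on the basis of
\cite[Theorem 2.2]{G}, that such pairs are always isoheat. That theorem, however,
concerns coverings of manifolds with boundary. The planar drums are folded onto a
tile rather than covering it, and the theorem does not apply to them. We shall
see that some of these pairs are isoheat and some are not.

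We prove the following. All the domains are simply connected, and all boundary
conditions are Dirichlet.
\begin{enumerate}
\item[(a)] The drums of Gordon, Webb and Wolpert are not isoheat, and there are
isospectral simple polygons with different torsional rigidities
(Theorem~\ref{the1}). This extends the main planar results of \cite{BDK,CM} to
connected sets and answers the question in \cite{CM}.
\item[(b)] There is an open family of pairs of non-congruent simple polygons
that are isospectral and isoheat (Theorem~\ref{the2}). This answers the question
in \cite{BDK}.
\item[(c)] There are polygonal domains, with slits, that are isoheat but not
isospectral (Theorem~\ref{the3}).
\end{enumerate}
The polygons in (b) are the pair $15_1$ of \cite{BCDS}, and their isospectrality
is proved there. What is new is that they are isoheat.

In Section~\ref{sec2} we give a condition under which a transplantation
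preserves the constant function. Section~\ref{sec3} contains (a) and (b), and
Section~\ref{sec4} contains (c). For (a) we use a result of independent interest,
proved in the Appendix: the heat content of a polygon determines a signed measure
of the billiard trajectories of each length that are orthogonal to the boundary
at both ends.

\section{Heat content and transplantation}\label{sec2}

A \emph{tile} is a convex polygon $F$ with three distinguished sides $a,b,c$. Let
$g=(g_a,g_b,g_c)$ be a triple of involutions of a finite set $I$. Take one copy
of $F$ for each $i\in I$. Whenever $x\in\{a,b,c\}$ and $g_xi\ne i$, glue the
copies $i$ and $g_xi$ as mirror images along the side $x$; we record this by
$i\e{x}g_xi$. The result is a flat surface $S(F,g)$. Define $M_x$ on $\R^I$ by
\[
(M_xf)(i)=\begin{cases}f(g_xi),& g_xi\neq i,\\ -f(i),& g_xi=i.\end{cases}
\]
The Dirichlet Laplacian of $S(F,g)$ is the operator of the form
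$\int_F|\nabla f|^2$ on
\begin{equation}\label{e3}
\{f\in H^1(F;\R^I):\ f=M_xf\text{ on }x\text{ for }x=a,b,c,\ \
f=0\text{ on the other sides}\}.
\end{equation}
Its heat trace and heat content are defined by \eqref{e1}.

Suppose that successive reflections place the copies of $F$ in the plane,
consistently and without overlap. Their interiors, the open glued sides and the
interior vertices of $S(F,g)$ then form an open set $\Omega$. Since vertices have
zero capacity, \eqref{e3} is $H^1_0(\Omega)$, and we identify $S(F,g)$ with
$\Omega$. Two unglued sides that happen to coincide form a slit of $\Omega$.

Let $V$ be a finite vector space over $\F_2$ with a non-degenerate symmetric
bilinear form $\langle\cdot,\cdot\rangle$. The Fourier transform
\[
\widehat f(y)=|V|^{-1/2}\sum_{z\in V}(-1)^{\langle y,z\rangle}f(z)
\]
is an orthogonal map of $\R^V$. Let $g$ be a triple of linear involutions of $V$,
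and let $g^*$ be the triple of their adjoints. We form $S(F,g)$ and $S(F,g^*)$
with $I=V\setminus\{0\}$. A \emph{colouring} for $g$ is a function
$s:V\to\{\pm1\}$ such that $s(g_xz)=-s(z)$ whenever $g_xz\ne z$.

The first part of the next lemma is the transplantation method of Buser
\cite{B} and B\'erard \cite{Be}. It is used in \cite{BCDS}, colouring included,
with an incidence matrix in place of the Fourier transform.

\begin{lemma}\label{lem1}
Let $s$ and $s^*$ be colourings for $g$ and $g^*$, and let $F$ be any tile.
\begin{enumerate}
\item[\textup{(i)}] $S(F,g)$ and $S(F,g^*)$ are isospectral.
\item[\textup{(ii)}] If $\widehat s=s^*$, they are also isoheat.
\end{enumerate}
\end{lemma}

\begin{proof}
We first work with $I=V$. This adds one isolated tile to each surface, and hence
the same term to both heat traces and the same term to both heat contents.

By the definition of a colouring, $M_xf=-s\cdot((sf)\circ g_x)$. The same formula
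with $s^*$ and $g_x^*$ gives the matrix $M_x^*$ of the second surface. Put
$Uf=s^*\cdot\widehat{sf}$. Then $U$ is orthogonal. Since
$\widehat{f\circ g_x}=\widehat f\circ g_x^*$, we have
\[
UM_xf=-s^*\cdot\big(\widehat{sf}\circ g_x^*\big)=M_x^*Uf .
\]
So $U$, applied at each point of $F$, maps the space \eqref{e3} for $g$ onto that
for $g^*$. It preserves both the $L^2$ norm and the form, and therefore
intertwines the two Laplacians. This proves (i). If $\widehat s=s^*$, then
$U1=s^*\cdot\widehat s=1$, and (ii) follows from \eqref{e1}.
\end{proof}

The hypothesis in (ii) says that $s$ is a bent function in the sense of Rothaus
\cite{R}, with dual $s^*$. It cannot hold for seven tiles, because $\sqrt8$ is
irrational. We now realise it with fifteen.

Write $\F_4=\{0,1,\omega,\bar\omega\}$, where $\bar u=u^2$, and let
$\operatorname{Tr}u=u+\bar u$. On $V=\F_4^2$ put
\[
q(u,v)=u\bar u+v\bar v,\qquad
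\langle(u,v),(u',v')\rangle=\operatorname{Tr}(u\bar u'+v\bar v'),\qquad
s=(-1)^q .
\]
Thus $s=-1$ at the six vectors with exactly one zero coordinate, and
$\sum_V s=4$. Since $q(y+z)=q(y)+q(z)+\langle y,z\rangle$,
\begin{equation}\label{e4}
\widehat s(y)=\tfrac14\,s(y)\sum_{z\in V}s(y+z)=s(y).
\end{equation}
Let $\kappa_1$ and $\kappa_2$ conjugate the first and the second coordinate, and
let $\kappa=\kappa_1\kappa_2$. These involutions preserve $q$ and the bilinear
form. Define
\[
J(u,v)=(u,v)+\omega(u+v)(1,1),\qquad \tau_y(z)=z+\langle z,y\rangle\, y .
\]
We use the digits $2,3$ for $\omega,\bar\omega$, and write a vector as a pair of
digits. Then
\begin{equation}\label{e5}
\begin{aligned}
J&=(10\ 32)(20\ 13)(30\ 21)(01\ 23)(02\ 31)(03\ 12),\\
\kappa_2J\kappa_2&=(10\ 33)(20\ 12)(30\ 21)(01\ 22)(02\ 13)(03\ 31),\\
\tau_{12}&=(20\ 32)(30\ 22)(01\ 13)(03\ 11),\\
\tau_{13}&=(20\ 33)(30\ 23)(01\ 12)(02\ 11).
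\end{aligned}
\end{equation}

\begin{prop}\label{prop1}
If $g_a,g_b,g_c$ are chosen from the list \eqref{e5}, then $S(F,g)$ and
$S(F,g^*)$ are isospectral and isoheat for every tile $F$.
\end{prop}

\begin{proof}
Each transposition in \eqref{e5} exchanges a vector with one zero coordinate and
a vector with none. So $s$ is a colouring for $g$. The adjoint of $J$ is obtained
by replacing $\omega$ with $\bar\omega$, which gives
\begin{equation}\label{e6}
J^*=\kappa J\kappa,\qquad (\kappa_2J\kappa_2)^*=\kappa_1J\kappa_1,\qquad
\tau_y^*=\tau_y .
\end{equation}
As $\kappa$ and $\kappa_1$ preserve $s$, it is also a colouring for $g^*$. Now
apply \eqref{e4} and Lemma~\ref{lem1}.
\end{proof}

\section{Heat content and simple polygons}\label{sec3}

A triangular tile will have vertices $O,P,R$ and sides $a=OR$, $b=OP$, $c=PR$.

We begin with seven tiles. On $\F_2^3$, with the standard bilinear form, let
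$g_a,g_b,g_c$ send $(z_1,z_2,z_3)$ to
\[
(z_1+z_2+z_3,\,z_2,\,z_3),\qquad (z_1,\,z_2+z_3,\,z_3),\qquad
(z_1,\,z_2,\,z_1+z_2+z_3),
\]
respectively. The gluings for $g$ and $g^*$ are
\begin{equation}\label{e7}
\begin{aligned}
g:&\quad 110\e{a}010\e{c}011\e{b}001\e{a}101,\quad
101\e{c}100,\quad 101\e{b}111,\\
g^*:&\quad 010\e{b}011\e{c}101\e{a}110\e{b}111,\quad
111\e{c}001,\quad 111\e{a}100 .
\end{aligned}
\end{equation}
Both graphs are trees, so colourings exist and Lemma~\ref{lem1}(i) applies. Let
$F_0$ be the triangle with $O=(0,0)$, $P=(1,0)$, $R=(1,1)$. Place tile $010$ of
the first tree, and tile $011$ of the second, at $F_0$. Then $D_1=S(F_0,g)$ and
$D_2=S(F_0,g^*)$ are the octagons with vertices
\begin{align*}
D_1:&\quad (0,0),(1,0),(1,-1),(2,-2),(2,-1),(3,-1),(1,1),(0,1),\\
D_2:&\quad (0,0),(1,-1),(1,0),(3,0),(3,1),(2,2),(2,1),(1,1).
\end{align*}
These are the drums of Gordon, Webb and Wolpert in their familiar form (the pair
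$7_3$ of \cite{BCDS}).

For $0<\epsilon<\frac12$ let $F_\epsilon\subset F_0$ be the quadrilateral with
vertices $(0,0)$, $(1,0)$, $(1,\epsilon)$, $(1-\epsilon,1-\epsilon)$. Its sides
$a,b,c$ are those contained in the corresponding sides of $F_0$. Then
$D_1^\epsilon=S(F_\epsilon,g)\subset D_1$ and
$D_2^\epsilon=S(F_\epsilon,g^*)\subset D_2$ are isospectral simple polygons.

\begin{theorem}\label{the1}
Isospectral simple polygons need not be isoheat. More precisely:
\begin{enumerate}
\item[\textup{(i)}] The drums $D_1$ and $D_2$ are not isoheat.
\item[\textup{(ii)}] For all sufficiently small $\epsilon>0$,
$T(D_1^\epsilon)<T(D_2^\epsilon)$.
\end{enumerate}
\end{theorem}

The proof of (i) uses the following quantity. Let $\Omega$ be a simple polygon.
For $x\in\partial\Omega$ let $\Gamma_x$ be the unit speed billiard trajectory that
leaves $x$ along the inner normal. It is defined for all time, except for
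countably many $x$. Given $\ell>0$, put $\theta_\ell(x)=(-1)^k$ if $\Gamma_x$
meets $\partial\Omega$ orthogonally at time $\ell$, after $k$ reflections during
$(0,\ell)$. Otherwise put $\theta_\ell(x)=0$. Theorem~\ref{the4} in the Appendix
shows that $Q_\Omega$ determines
\begin{equation}\label{e8}
\Theta_\Omega(\ell)=\int_{\partial\Omega}\theta_\ell(x)\,dx .
\end{equation}

\begin{proof}[Proof of Theorem \ref{the1}]
(i) We compute $\Theta(\sqrt2)$ for both drums. Unfold a trajectory in the
tessellation generated by reflections of $F_0$. If it starts on a leg of a tile,
it can meet a side orthogonally only at integer times, so it contributes nothing.

A trajectory that starts on a hypotenuse meets sides of type $b$ and then $c$, or
of type $c$ and then $b$. Each order occurs on one half of the hypotenuse, a
segment of length $1/\sqrt2$. The trajectory then meets a hypotenuse orthogonally
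at time $\sqrt2$. At a glued side it passes into the neighbouring tile, and at an
unglued side it is reflected. It contributes exactly when its last hypotenuse is
unglued.

The tiles with unglued hypotenuse are $011,100,111$ in $D_1$, and $010,011,001$
in $D_2$. From \eqref{e7} we read off the final tile of each trajectory. A minus
sign marks an odd number of reflections, and the contributing cases are
underlined.
\[
\begin{array}{c|ccc|ccc}
 &\multicolumn{3}{c|}{D_1}&\multicolumn{3}{c}{D_2}\\
\text{initial tile}&011&100&111&010&011&001\\ \hline
b\text{ then }c&-001&-101&\underline{+100}&+101&\underline{-010}&-111\\
c\text{ then }b&-010&\underline{+111}&-101&\underline{-011}&-101&+110
\end{array}
\]
Hence $\Theta_{D_1}(\sqrt2)=\sqrt2$ and $\Theta_{D_2}(\sqrt2)=-\sqrt2$. By
Theorem~\ref{the4} the drums are not isoheat.

(ii) Let $D_i^0$ be $D_i$ with its two glued sides of type $c$ removed. Then
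$D_1^0$ consists of a unit square, the triangle $2F_0$ and a copy of $F_0$, while
$D_2^0$ consists of a $2\times1$ rectangle, the triangle $\sqrt2F_0$ and a copy of
$F_0$. Apart from the common piece these are Chapman's sets \cite{C}.

We claim that $T(D_i^\epsilon)\to T(D_i^0)$ as $\epsilon\downarrow0$. Every
compact subset of $D_i^0$ lies in $D_i^\epsilon$ for small $\epsilon$, so
$\liminf T(D_i^\epsilon)\ge T(D_i^0)$ by \eqref{e2}. Conversely, the maximisers
$u_\epsilon$ in \eqref{e2}, extended by zero, are bounded in $H_0^1(D_i)$. They
vanish on the two removed sides, except on segments of length $\epsilon$. Any
weak limit therefore has zero trace on these sides and belongs to
$H_0^1(D_i^0)$. The functional in \eqref{e2} is weakly upper semicontinuous, so
$\limsup T(D_i^\epsilon)\le T(D_i^0)$.

It remains to show that $T(D_1^0)<T(D_2^0)$. This is the comparison made in
\cite{CM}; we verify it directly. With sums over odd $n\ge1$, the classical
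formulae are
\[
T\big((0,l)\times(0,1)\big)=\frac l{12}-\frac{16}{\pi^5}
\sum\frac{\tanh(n\pi l/2)}{n^5},\qquad
T(F_0)=\frac1{48}-\frac4{\pi^5}\sum\frac{\coth(n\pi/2)}{n^5}.
\]
The first comes from separation of variables. The second follows by integrating
the maximiser for the triangle $\{x,y>0,\ x+y<1\}$, which is
\[
\tfrac12x(1-x-y)-w(x,y)+w(1-y,1-x),\qquad
w(x,y)=\sum\frac{4\sin(n\pi x)\sinh(n\pi(1-y))}{(n\pi)^3\sinh(n\pi)} .
\]
Since $T$ scales as the fourth power of length,
\[
T(D_2^0)-T(D_1^0)=-\frac16+\frac{16}{\pi^5}\sum
\frac{3\coth(n\pi/2)+\tanh(n\pi/2)-\tanh(n\pi)}{n^5}.
\]
Every term of the series is positive. The first exceeds
$3(1.0903)+0.9171-0.9963>3.19$, whereas $\pi^5/96<3.188$. So the difference is
positive.
\end{proof}

We turn to fifteen tiles, and take
\begin{equation}\label{e9}
g=(g_a,g_b,g_c)=(J,\tau_{13},\tau_{12}).
\end{equation}
After relabelling, $g$ and $g^*$ are the permutations of the pair $15_1$ in
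\cite{BCDS}.

\begin{theorem}\label{the2}
Let $F$ be a triangle with angles $\alpha$ at $O$ and $\beta$ at $R$, and let $g$
be as in \eqref{e9}. If $\alpha$ and $\beta$ are sufficiently close to $\pi/4$,
then $S(F,g)$ and $S(F,g^*)$ are simple $17$-gons that are isospectral and
isoheat. If moreover $\alpha\ne\beta$, they are not congruent.
\end{theorem}

\begin{proof}
The surfaces are isospectral and isoheat by Proposition~\ref{prop1}. By
\eqref{e6}, conjugation by $\kappa$ turns $g^*$ into $(J,\tau_{12},\tau_{13})$.
This is $g$ with $b$ and $c$ interchanged. So the second surface is obtained from
the first by interchanging $\alpha$ and $\beta$, and it suffices to describe the
first.

By \eqref{e5} its gluings form the tree
\begin{gather*}
01\e{a}23\e{b}30\e{a}21,\quad 30\e{c}22,\qquad
01\e{b}12\e{a}03\e{c}11\e{b}02\e{a}31,\\
01\e{c}13\e{a}20\e{c}32\e{a}10,\quad 20\e{b}33 .
\end{gather*}
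Suppose first that $\alpha=\beta=\pi/4$, and place tile $01$ at $P=(0,0)$,
$O=(1,0)$, $R=(0,1)$. Each further tile adds one vertex:
\[
\begin{array}{ccccccc}
23&30&21&22&12&03&11\\
(1,1)&(2,1)&(2,0)&(1,2)&(0,-1)&(1,-1)&(1,-2)\\[4pt]
02&31&13&20&33&32&10\\
(2,-1)&(2,-2)&(-1,0)&(-1,1)&(-2,1)&(-1,2)&(0,2)
\end{array}
\]
All tiles belong to the tessellation generated by reflections of $F$, and the
$17$ vertices are distinct. Hence the tiles form a simple polygon. Its vertices,
in order, are
\begin{gather*}
(1,0),(2,0),(2,1),(1,2),(1,1),(0,1),(0,2),(-1,2),(-1,1),\\
(-2,1),(-1,0),(0,0),(0,-1),(1,-2),(2,-2),(2,-1),(1,-1).
\end{gather*}
The boundary curve depends continuously on $F$, so it stays simple for
$\alpha,\beta$ near $\pi/4$, and the tiles still do not overlap. With
$\gamma=\pi-\alpha-\beta$, the interior angles in the same order are
\[
6\alpha,\ \gamma,\ 3\beta,\ \alpha,\ 3\gamma,\ 6\beta,\ \gamma,\ 2\alpha,\
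3\gamma,\ \beta,\ 3\alpha,\ 3\gamma,\ 3\beta,\ 3\alpha,\ \gamma,\ 2\beta,\
3\gamma .
\]
The reflex angles are $6\alpha$, $6\beta$ and $3\gamma$, and the angles below
$\pi/3$ are $\alpha$ and $\beta$. Exactly one vertex has angle below $\pi/3$ and
is followed, in one of the two directions, by two consecutive reflex vertices.
Its angle is $\alpha$ in the first polygon, and hence $\beta$ in the second. So
the polygons are not congruent if $\alpha\ne\beta$.
\end{proof}

In particular these polygons have the same torsional rigidity and, more
generally, the same integrated moments of the exit time of Brownian motion.

\section{Heat content and branched coverings}\label{sec4}

Gilkey \cite{G} observed that passing to a $k$-fold covering multiplies the heat
content by $k$, but need not do so for the heat trace. We apply this idea to two
isospectral and isoheat surfaces with a cone point, whose branched coverings lie
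in the plane.

Identify $\R^2$ with $\mathbb C$. Let $\zeta=e^{i\pi/3}$, and let $\rho$ be the
rotation about $0$ through $2\pi/3$. Start from the equilateral triangle $O=0$,
$P=1$, $R=\zeta$. Let $F_R$ and $F_P$ be the tiles obtained by cutting off an
equilateral corner of side $\frac14$ at $R$ and at $P$ respectively. Take
\[
g=(g_a,g_b,g_c)=(J,\ \kappa_2J\kappa_2,\ \tau_{12}).
\]
By \eqref{e6}, conjugation by $\kappa_1$ turns $g^*$ into $(g_b,g_a,g_c)$. The
reflection that exchanges $P$ and $R$ maps $F_R$ to $F_P$ and exchanges $a$ and
$b$. Hence $S(F_R,g^*)$ is isometric to $S(F_P,g)$, and Proposition~\ref{prop1}
gives
\begin{equation}\label{e10}
Z_{S(F_R,g)}=Z_{S(F_P,g)},\qquad Q_{S(F_R,g)}=Q_{S(F_P,g)}.
\end{equation}

The gluings along $a$ and $b$ collect the tiles into five groups, each arranged
around a common vertex of type $O$. The groups are joined in a tree by
\[
30\e{c}22,\qquad 01\e{c}13,\qquad 20\e{c}32,\qquad 03\e{c}11 .
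\]
Place tile $30$ in the triangle $0,1,\zeta$, and reflect successively. The groups
and the positions of their common vertices are as follows.
\[
\begin{array}{l|l}
30\e{b}21\e{a}30&0\\
22\e{b}01\e{a}23&1+\zeta=\sqrt3e^{i\pi/6}\\
13\e{a}20\e{b}12\e{a}03\e{b}31\e{a}02\e{b}13&2-\zeta=\sqrt3e^{-i\pi/6}\\
32\e{a}10\e{b}33&3\\
11&3-3\zeta=3e^{-i\pi/3}
\end{array}
\]
The third group closes up to a flat hexagon. The first is a cone of angle
$2\pi/3$. To form the threefold covering branched at its apex, lay out the
fifteen tiles with $21$ attached to $30$ along $b$, and add their images under
$\rho$ and $\rho^2$. The $a$-side of $30$ is then glued to that of $\rho(21)$, and
likewise for the rotated copies.

Each triangle of the equilateral tessellation has exactly one vertex of type $O$.
The last four points in the table lie in different orbits of $\rho$. Therefore
the $45$ tiles do not overlap. We denote the resulting planar domains by $W_R$
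and $W_P$. Each consists of thirteen topological discs joined in a tree, and so
is simply connected. Some unglued sides coincide, for instance the $c$-sides of
tiles $21$ and $02$, so both domains have slits.

\begin{theorem}\label{the3}
The simply connected domains $W_R$ and $W_P$ are isoheat but not isospectral. In
fact $Z_{W_R}(t)<Z_{W_P}(t)$ for all sufficiently small $t>0$.
\end{theorem}

\begin{proof}
For a $\rho$-invariant open set $\Omega$ with Dirichlet heat kernel $p_\Omega$,
put
\[
Y_\Omega(t)=\int_\Omega p_\Omega(x,\rho x;t)\,dx .
\]
By the symmetry of $p_\Omega$, this is unchanged if $\rho$ is replaced with
$\rho^{-1}$.

Let $W$ be one of the two domains, and let $S$ be the surface that it covers. The
Laplacian of $S$ is the restriction of the Laplacian of $W$ to $\rho$-invariant
functions, among which is the constant $1$. The projection onto these functions
is the average over the three rotations. Hence
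\[
Q_W=3Q_S,\qquad Z_W+2Y_W=3Z_S .
\]
By \eqref{e10} the domains are isoheat. It remains to prove that
$Y_{W_R}(t)>Y_{W_P}(t)$ for small $t$.

Let $C\subset W$ be the subdomain formed by tiles $21,30,22$ and their rotated
copies. The rest of $W$ consists of three arms, which $\rho$ permutes cyclically.
They are attached to $C$ along the $b$-side of tile $22$ and its rotated copies;
we call these three segments the gates. Reflection in the line through $0$ and
$1+\zeta$ maps $C_R$ to $C_P$ and conjugates $\rho$ to $\rho^{-1}$. Thus
$Y_{C_R}=Y_{C_P}$, and it suffices to compare the differences $Y_W-Y_C$.

Consider continuous paths $\eta:[0,1]\to\R^2$ with $\eta(1)=\rho\eta(0)$. Take the
law of the Brownian bridge from $x$ to $\rho x$ of duration $t$, with generator
$\Delta$ and with time rescaled to $[0,1]$. Integrate it against
$(4\pi t)^{-1}e^{-|x-\rho x|^2/(4t)}dx$, and call the resulting measure $\nu_t$.
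The Feynman--Kac formula gives
\[
Y_W(t)-Y_C(t)=\nu_t\{\eta:\ \eta\subset W,\ \eta\not\subset C\}.
\]
Now $3\nu_t$ is a centred Gaussian probability measure, and it is the image of
$3\nu_1$ under $\eta\mapsto\sqrt t\,\eta$. By Schilder's theorem for Gaussian
measures \cite[\S3.4]{DS},
\begin{equation}\label{e11}
\limsup_{t\downarrow0}4t\log\nu_t(E)\le-\inf_{\eta\in E}\int_0^1|\eta'|^2,\qquad
\liminf_{t\downarrow0}4t\log\nu_t(G)\ge-\inf_{\eta\in G}\int_0^1|\eta'|^2
\end{equation}
for all sets $E$ closed and $G$ open in the uniform norm. The integral is at
least the squared length of $\eta$, with equality at constant speed.

A path in $W$ that avoids the gates stays in $C$ or in a single arm. As it joins
a point to its image under $\rho$, it must stay in $C$. In $W_P$ the gate of tile
$22$ runs from $1+\zeta/4$ to $1+\zeta$, so $|z|^2\ge\frac{21}{16}$ on all three
gates. If $\eta(r)=z$, then $\eta|_{[r,1]}$ followed by $\rho\eta|_{[0,r]}$ joins
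$z$ to $\rho z$. So $\eta$ has length at least $\sqrt3|z|$. Applying \eqref{e11}
to the set of paths that meet a closed gate, we obtain
\begin{equation}\label{e12}
\limsup_{t\downarrow0}4t\log\big(Y_{W_P}(t)-Y_{C_P}(t)\big)\le-\tfrac{63}{16}.
\end{equation}

In $W_R$ the tiles $21\e{b}30\e{c}22\e{b}01$ form a fan around the point $1$, with
no corner removed there. The open chord from $1$ to $\rho(1)$ lies in $W_R$, has
length $\sqrt3$, and runs through tiles $30$ and $\rho(21)$. Start in tile $01$
near $1$, follow a small arc through the fan to the chord, and then follow the
chord. Finish with a small arc through the rotated fan, ending at the image of
the starting point. This gives paths in $W_R$ that meet the interior of tile $01$
and have length arbitrarily close to $\sqrt3$. The set of all paths in $W_R$ that
meet the interior of tile $01$ is open. So \eqref{e11} yields
\[
\liminf_{t\downarrow0}4t\log\big(Y_{W_R}(t)-Y_{C_R}(t)\big)\ge-3 .
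\]
Since $3<\frac{63}{16}$, comparison with \eqref{e12} completes the proof.
\end{proof}

We do not know whether Theorem~\ref{the3} has an analogue without slits. We also
leave open whether the untruncated drums $D_1$ and $D_2$ have different torsional
rigidities.

\section{Appendix: Heat content and orthogonal billiard trajectories}\label{sec5}

Here we prove that the heat content determines the quantity \eqref{e8}. The
result is an analogue of the Poisson relation between the spectrum and closed
billiard trajectories \cite{GM}, and the proof uses geometrical optics and the
method of images. The wave equation was applied to small-time asymptotics of heat
content in \cite{Sch}. Working in $L^2$ lets us discard the rays that pass near a
vertex, so no analysis of diffraction is required.

\begin{theorem}\label{the4}
For every simple polygon $\Omega$ and every $\ell>0$,
\begin{equation}\label{e13}
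\Theta_\Omega(\ell)=-\lim_{h\downarrow0}\frac1h\sum_{j=1}^\infty
\big(1-\cos(h\sqrt{\lambda_j})\big)^2\cos(\ell\sqrt{\lambda_j})
\Big(\int_\Omega\phi_j\Big)^2 .
\end{equation}
In particular, isoheat simple polygons have the same function $\Theta$.
\end{theorem}

\begin{proof}
By \eqref{e1}, $Q_\Omega$ is the Laplace transform of the measure
$\sum_j(\int\phi_j)^2\delta_{\lambda_j}$ and so determines it. Thus the last
assertion follows from \eqref{e13}.

Write $L=-\Delta_\Omega$ and $f_h=1-\cos(h\sqrt L)1$. The sum in \eqref{e13} is
$\langle\cos(\ell\sqrt L)f_h,f_h\rangle$. Let $1_h$ be the indicator of the set of
points of $\Omega$ within distance $h$ of $\partial\Omega$. We first show that
\begin{equation}\label{e14}
\|f_h-1_h\|_2=O(h).
\end{equation}
There is a constant $K$ with the following property for small $h$. If
$z\in\Omega$ is further than $Kh$ from every vertex, then the disc of radius $2h$
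about $z$ contains no vertex and meets at most one side. For such $z$, finite
propagation speed, odd reflection and d'Alembert's formula give $f_h(z)=1_h(z)$.
Within distance $Kh$ of the vertices, $\cos(h\sqrt L)1$ depends only on the
initial data within distance $(K+1)h$ of them. These data have norm $O(h)$, and
$\|\cos(h\sqrt L)\|\le1$. This proves \eqref{e14}.

Let $G\subset\partial\Omega$ be the set of $x$ for which $\Gamma_x$ meets no
vertex during $[0,\ell+1]$. It is open, and its complement is countable. We use
arc length as coordinate on $G$. For $x\in G$ and $|r|<\ell+1$ put
\[
\Phi(x,r)=\Gamma_x(|r|),\qquad \sigma(x,r)=(-1)^k\operatorname{sgn}r,
\]
where $k$ is the number of reflections during $(0,|r|)$. The map $\Phi$ is a local
isometry, except along straight segments that it maps into $\partial\Omega$. Along
these segments it is a fold, and $\sigma$ changes sign. For
$w\in C_c^\infty(G\times(-\ell-1,\ell+1))$ define
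\[
w^\flat(z)=\sum_{\Phi(x,r)=z}\sigma(x,r)\,w(x,r),\qquad z\in\Omega .
\]
For $w$ supported in a fixed compact set, the number of non-zero terms is
bounded. Near a side, the terms combine in pairs to functions that are odd across
that side. Hence $w^\flat$ is smooth up to the boundary, and it vanishes on the
boundary and near the vertices. It therefore lies in the domain of $L$, and
$Lw^\flat=-(\Delta w)^\flat$.

Fix $\delta>0$. Choose $\chi\in C_c^\infty(G)$ and an odd function
$p\in C_c^\infty(-1,1)$ such that
\begin{equation}\label{e15}
\int_{\partial\Omega}\int_0^1\big(1-\chi(x)p(r)\big)^2\,dr\,dx\le\delta^2 .
\end{equation}
For $0\le t\le\ell$ and small $h$, put
\[
w_t(x,r)=\tfrac12\chi(x)\,p\big((r-t)/h\big),\qquad v(t)=w_t^\flat .
\]
Since $p$ is odd, $v'(0)=0$, and $v(0)=\chi(x)p(r/h)$ in normal coordinates along
the boundary. By \eqref{e14} and \eqref{e15},
\begin{equation}\label{e16}
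\limsup_{h\downarrow0}h^{-1/2}\|f_h-v(0)\|_2\le\delta .
\end{equation}
Moreover $v''+Lv=-(\partial_x^2w_t)^\flat$. The right-hand side is bounded
uniformly in $t$ and $h$, and is supported on a set of area $O(h)$. Its norm in
$L^{4/3}$ is therefore $O(h^{3/4})$. As $H_0^1(\Omega)\subset L^4(\Omega)$, the
operator $L^{-1/2}$ is bounded from $L^{4/3}$ to $L^2$. Duhamel's formula now
gives
\[
\|v(\ell)-\cos(\ell\sqrt L)v(0)\|_2=O(h^{3/4}).
\]
We combine this with \eqref{e14}, \eqref{e16} and
$\|1_h\|_2^2=h|\partial\Omega|+O(h^2)$ to obtain
\begin{equation}\label{e17}
\limsup_{h\downarrow0}\frac1h\Big|\langle\cos(\ell\sqrt L)f_h,f_h\rangle
-\langle v(\ell),1_h\rangle\Big|\le\delta|\partial\Omega|^{1/2}.
\end{equation}

Finally, a change of variables gives
\[
\frac1h\langle v(\ell),1_h\rangle=\frac12\int_G\chi(x)\int_{-1}^1
p(r)\,\sigma(x,\ell+hr)\,1_h\big(\Phi(x,\ell+hr)\big)\,dr\,dx .
\]
If $\Gamma_x(\ell)\in\Omega$, the inner integral vanishes for small $h$. If
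$\Gamma_x$ meets the boundary orthogonally at time $\ell$, then for small $h$ the
indicator equals $1$ and
$\sigma(x,\ell+hr)=-\theta_\ell(x)\operatorname{sgn}r$. The inner integral is then
$-2\theta_\ell(x)\int_0^1p$. The points $x$ for which $\Gamma_x$ meets the
boundary obliquely at time $\ell$ are isolated in $G$. By dominated convergence,
\[
\lim_{h\downarrow0}\frac1h\langle v(\ell),1_h\rangle
=-\int_{\partial\Omega}\int_0^1\theta_\ell(x)\chi(x)p(r)\,dr\,dx .
\]
By \eqref{e15} and the Cauchy--Schwarz inequality, this differs from
$-\Theta_\Omega(\ell)$ by at most $\delta|\partial\Omega|^{1/2}$. Since $\delta$
is arbitrary, \eqref{e13} follows from \eqref{e17}.
\end{proof}

\end{document}
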